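\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \mU{\mathcal{U}}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \tM{\overline{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Weakly Einstein hypersurfaces]{A computer-free classification of weakly Einstein hypersurfaces in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weakly Einstein manifold, hypersurface, Simons identity, Sol geometry}

\begin{abstract}
A metric is weakly Einstein when it is proportional to $R_{iabc}R_j{}^{abc}$. Kim, Nikolayevsky and Park studied hypersurfaces with this property in non-flat space forms by computer algebra, and concluded that the non-Einstein ones are products or rotation hypersurfaces. We give a short proof in which every calculation is done by hand. It also shows that their statement has exactly one exception: a hypersurface of hyperbolic $4$-space locally isometric to $\mathrm{Sol}$.
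\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Einstein condition leaves a hypersurface of a space form little freedom: by Fialkow \cite{Fia}, it forces either constant curvature or a product of two spheres. This note concerns the analogous condition, introduced by Euh, Park and Sekigawa \cite{EPS}, on a tensor quadratic in the curvature.

\begin{definition*}
A Riemannian manifold $(M^n,g)$ is \emph{weakly Einstein} if $R_{iabc}R_j{}^{abc}=f g_{ij}$ for some function $f$.
\end{definition*}

Weakly Einstein hypersurfaces of Euclidean space were found in \cite{GHMV}. For ambient curvature $\kappa\ne0$, Mari\~no-Villar settled the case of two principal curvatures and that of four simple ones (see the account in \cite{KNP}). The general problem was treated by Kim, Nikolayevsky and Park \cite{KNP}. They exclude three and four principal curvatures through five patterns of multiplicities, each requiring machine elimination. They also use the classification of curvature homogeneous hypersurfaces by Tsukada \cite{Tsu} and by Bryant, Florit and Ziller \cite{BFZ}, the latter resting on a Gr\"obner basis computation.

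We regard the space form $\tM^{n+1}(\kappa)$ as a component of the quadric $\<x,x\>=\kappa^{-1}$ in Euclidean or Minkowski space $\br^{n+2}$. Three kinds of hypersurfaces occur.

\begin{example}\label{ex:prod}
\emph{Products.} These are the standard products $M^{n_1}(\kappa_1)\times M^{n_2}(\kappa_2)\subset\br^{n_1+1}\oplus\br^{n_2+1}$ of two quadrics, where $2\le n_1<n_2$, $\kappa_1>0$, $\kappa_1^{-1}+\kappa_2^{-1}=\kappa^{-1}$ and $(n_1-1)\kappa_1^2=(n_2-1)\kappa_2^2$.
\end{example}

\begin{example}\label{ex:rot}
\emph{Rotation hypersurfaces.} Split $\br^{n+2}=\br^3\oplus\br^{n-1}$ orthogonally, with $\br^{n-1}$ Euclidean. Take a unit speed curve $(x_1(s),x_2(s),x_3(s))$ in $\tM^{n+1}(\kappa)\cap\br^3$, and move it by the connected group of linear isometries fixing the $(x_2,x_3)$-plane pointwise. The quadratic form on $\br^3$ and the function $x_1$ are to be one of the following.
\begin{enumerate}[label=(\roman*)]
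\item $x_1^2+x_2^2+x_3^2$; \ $x_1^2=s^2+\eta^2/\kappa$, with $0<\eta<1$ and $s^2<\eta(1-\eta)/\kappa$.
\item $-x_1^2+x_2^2+x_3^2$; \ $x_1^2=-s^2+\eta^2/|\kappa|$, with $\eta>1$ and $s^2<\eta(\eta-1)/|\kappa|$.
\item $x_1^2+x_2^2-x_3^2$; \ $x_1^2=s^2+b$, with either $b>0$ and $s\in\br$, or $b=\eta^2/\kappa$, $\eta>0$ and $s>\sqrt{\eta(1+\eta)/|\kappa|}$.
\item $2x_1x_3+x_2^2$; \ $x_1^2=as$, with $a>0$ and $s>\frac12|\kappa|^{-1/2}$.
\end{enumerate}
\end{example}

\begin{example}\label{ex:sol}
\emph{The Sol hypersurface.} Let $n=3$ and $\kappa<0$. With the first coordinate timelike, put
\[
x=(2|\kappa|)^{-1/2}\,(2\cosh r,\ e^r\cos u,\ e^r\sin u,\ e^{-r}\cos v,\ e^{-r}\sin v).
\]
Then $\<x,x\>=\kappa^{-1}$, and the induced metric is
\[
|\kappa|^{-1}\big(dr^2+\tfrac12e^{2r}du^2+\tfrac12e^{-2r}dv^2\big),
\]
which is locally that of $\mathrm{Sol}$. For the unit normal $-(1,\cos u,\sin u,\cos v,\sin v)$, the principal curvatures are $0$ and $\sqrt{2|\kappa|}\,e^{\pm r}$. So the principal planes have curvatures $\kappa,\kappa,-\kappa$. Their squares agree, hence the metric is weakly Einstein. Its Ricci eigenvalues are $2\kappa,0,0$, so it is not Einstein.
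\end{example}

\begin{theorem}\label{th:main}
Let $n\ge3$ and $\kappa\neq0$. Every connected smooth hypersurface $M^n\subset\tM^{n+1}(\kappa)$ which is weakly Einstein but not Einstein is an open part of
\begin{enumerate}[label={\rm(\Alph*)}]
\item a product from Example~\ref{ex:prod} {\rm(}so that $n\ge5${\rm)}, or
\item a rotation hypersurface from Example~\ref{ex:rot}, or
\item the hypersurface of Example~\ref{ex:sol} {\rm(}so that $n=3$ and $\kappa<0${\rm)}.
\end{enumerate}
\end{theorem}

For $n\ge4$, and for $\kappa>0$, this is exactly \cite[Theorem~1]{KNP}. For $n=3$ and $\kappa<0$, that theorem is false as stated, because it omits (C): Example~\ref{ex:sol} has three distinct principal curvatures where $r\neq0$, whereas the other examples have two. (Our references to \cite{KNP} and \cite{BFZ} are to the arXiv versions.)

The hypersurface in (C) is not new. Masal'tsev \cite{Mas} immersed $\mathrm{Sol}$ isometrically in hyperbolic $4$-space, and Example~\ref{ex:sol} with $\kappa=-1$ is the hypersurface $f_{-1}$ of \cite{BFZ}. The omission goes back to \cite[Corollary~15]{BFZ}, on which \cite{KNP} relies, and which lists the Ricci eigenvalues of $f_{-1}$ as $-2,-4,-4$ instead of $-2,0,0$.

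Two ideas replace the eliminations of \cite{KNP}. When three principal curvatures are simple, a weighted form of Simons' identity \cite{Sim} is a sum of nonnegative terms. Otherwise, we note that the principal curvatures move on an algebraic curve, and compare leading terms at a single point at infinity. Poles of algebraic functions have been used in a related way for biharmonic hypersurfaces in \cite{BSV}. The only results on hypersurfaces that we quote are the classical ones of Cartan, M\"unzner, and do Carmo and Dajczer.

\section{Preliminaries}\label{s:pre}

From now on $M^n$ is weakly Einstein. Let $\xi$ be a local unit normal, $S=-d\xi$ the shape operator, and $\la_1,\dots,\la_n$ its eigenvalues. The distinct ones are $\mu_1,\dots,\mu_q$, with multiplicities $p_a$ and eigenspaces $L_a$. We call $\mu_a$ and $L_a$ \emph{simple} if $p_a=1$ and \emph{multiple} if $p_a>1$, and put $K_{ab}=\kappa+\mu_a\mu_b$. By the Gauss equation, the weakly Einstein condition says that
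\begin{equation}\label{eq:we}
\sum_{j\ne i}(\kappa+\la_i\la_j)^2\quad\text{is independent of } i.
\end{equation}
Expanding, we recover the observation of \cite{GHMV} that all the $\la_i$ are roots of one polynomial $t^4+(2\kappa-\Tr S^2)t^2-2\kappa(\Tr S)t+C$. Thus $q\le4$. If $q=3$, let $\mu_4$ be the remaining root and put $p_4=0$. For $q\in\{3,4\}$, Vi\`ete's formulas give
\begin{equation}\label{eq:curve}
\begin{gathered}
\sum_{a=1}^4\mu_a=0,\qquad \sum_{a=1}^4(2p_a-1)\mu_a^2=4\kappa,\\
(\mu_1+\mu_2)(\mu_1+\mu_3)(\mu_2+\mu_3)=-2\kappa\sum_{a=1}^4p_a\mu_a .
\end{gathered}
\end{equation}
The first two equations imply
\begin{equation}\label{eq:sigma}
\sum_{a<b\le q}\mu_a\mu_b+2\kappa=\sum_{a\le q}(p_a-1)\mu_a^2 .
\end{equation}

\begin{lemma}\label{l:iso}
On no open set with $q\ge3$ are all the principal curvatures constant.
\end{lemma}

\begin{proof}
By Cartan and M\"unzner \cite[Theorems~3.14 and~3.26]{CR}, such a set would have $\kappa>0$ and $\mu_a=\sqrt\kappa\cot(\theta+a\pi/q)$ for some $\theta$. These numbers are the roots of $\operatorname{Im}\big(e^{-iq\theta}(t+i\sqrt\kappa)^q\big)$. Hence $\sum_{a<b\le q}\mu_a\mu_b=-\binom q2\kappa\le-3\kappa$, which contradicts \eqref{eq:sigma}.
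\end{proof}

Now work on a domain with constant multiplicities, where the $\mu_a$ and $L_a$ are smooth. The tensor $T(X,Y,Z)=\<(\nabla_ZS)X,Y\>$ is symmetric by the Codazzi equation. For sections $X,X'$ of $L_a$ and $Y$ of $L_b$, $b\ne a$, we have
\begin{equation}\label{eq:cod}
T(X,X',Z)=\<X,X'\>Z\mu_a,\qquad T(X,Y,Z)=(\mu_a-\mu_b)\<\nabla_ZX,Y\>.
\end{equation}
It follows that a multiple $\mu_a$ is constant along $L_a$. It also follows that the leaves of $L_a$ are umbilical, with mean curvature vector $(\mu_a-S)^{-1}\nabla\mu_a\in L_a^\perp$ when $p_a>1$.

The next identity is the standard one underlying the formulas of Cartan and Simons. We write $T(X,Y)_c$ for the vector in $L_c$ dual to $T(X,Y,\cdot)|_{L_c}$.

\begin{lemma}\label{l:G}
For unit vectors $X\in L_a$ and $Y\in L_b$ with $a\ne b$,
\begin{equation}\label{eq:G}
\begin{split}
K_{ab}={}&\frac{\nabla^2\mu_a(Y,Y)-\nabla^2\mu_b(X,X)}{\mu_a-\mu_b}-2\,\frac{(Y\mu_a)^2+(X\mu_b)^2}{(\mu_a-\mu_b)^2}\\
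&+2\sum_{c\ne a,b}\frac{|T(X,Y)_c|^2}{(\mu_a-\mu_c)(\mu_b-\mu_c)} .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $d\mu_a=T(X,X,\cdot)$ along $Y$ and use \eqref{eq:cod}:
\[
\nabla^2\mu_a(Y,Y)=(\nabla_YT)(X,X,Y)+2\sum_{c\ne a}\frac{|T(X,Y)_c|^2}{\mu_a-\mu_c}.
\]
Here $|T(X,Y)_b|^2=(X\mu_b)^2$. Subtract the same formula with $(X,a)$ and $(Y,b)$ exchanged. By the Ricci identity, $(\nabla_YT)(X,X,Y)-(\nabla_XT)(Y,Y,X)=(\mu_a-\mu_b)K_{ab}$, and \eqref{eq:G} follows.
\end{proof}

Section~\ref{s:two} deals with $q=2$, and Section~\ref{s:rank} with the situation that produces Example~\ref{ex:sol}. The main step is Section~\ref{s:main}, which shows that nothing else can happen locally. Section~\ref{s:proof} passes from local to global.

\section{Hypersurfaces with 2 principal curvatures}\label{s:two}

This case is known, and we follow \cite[Section~3]{KNP}.

\begin{proposition}\label{p:two}
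Let $q=2$ on a domain $\mU$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $p_1,p_2>1$, then $\mu_1$ and $\mu_2$ are constant, and $\mU$ is Einstein or lies in a product from Example~\ref{ex:prod}.
\item If $p_1=1$ and $\mu_2$ has no zeros, then $\mU$ lies in a hypersurface from Example~\ref{ex:rot}, and $\mu_2(\mu_2-\mu_1)=2Dx_1^{-4}$ for a constant $D\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition \eqref{eq:we} reads
\[
(p_1-1)\mu_1(\mu_1^2+\mu_1\mu_2+2\kappa)+(p_2-1)\mu_2(\mu_2^2+\mu_1\mu_2+2\kappa)=0 .
\]

(a) This is a nontrivial cubic equation for either $\mu_a$ in terms of the other. So both are constant along $L_1$ and along $L_2$, hence constant. By Cartan \cite[Theorems~3.14 and~3.29]{CR}, $\mU$ lies in a standard product $M^{p_1}(\kappa_1)\times M^{p_2}(\kappa_2)$ with $\kappa_1^{-1}+\kappa_2^{-1}=\kappa^{-1}$. Now \eqref{eq:we} says that $(p_1-1)\kappa_1^2=(p_2-1)\kappa_2^2$. If $p_1=p_2$, then $\kappa_1=\kappa_2$ and $\mU$ is Einstein. Otherwise we have Example~\ref{ex:prod}.

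(b) Here $\mu_2^2+\mu_1\mu_2+2\kappa=0$. By \cite[Theorem~4.2]{dCD}, a hypersurface with a nonzero principal curvature of multiplicity $n-1$, whose other principal curvature is a function of it and differs from it, lies in a rotation hypersurface. By \cite[Proposition~3.2]{dCD},
\[
\kappa+\mu_2^2=(\delta-\dot x_1^2)/x_1^2,\qquad \kappa+\mu_1\mu_2=-\ddot x_1/x_1,
\]
where $\delta=1,-1,1,0$ for the quadratic forms in (i)--(iv) respectively. The left-hand sides add up to zero, so $x_1^2=\delta s^2+as+b$. Then
\[
\tfrac12\mu_2(\mu_2-\mu_1)=\kappa+\mu_2^2=Dx_1^{-4},\qquad D=\delta b-a^2/4,
\]
and so $D\ne0$. Shifting and reversing $s$, we arrange $a=0$ if $\delta\neq0$, and $b=0<a$ if $\delta=0$. The inequalities $x_1^2>0$ and $Dx_1^{-4}-\kappa=\mu_2^2>0$ then give the ranges in (i)--(iv).
\end{proof}

\section{Hypersurfaces with shape operator of rank 2}\label{s:rank}

Call a point \emph{exceptional} if $S$ has rank $2$ there and the product of its nonzero eigenvalues is $-2\kappa$.

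\begin{proposition}\label{p:sol}
If all points of a connected hypersurface are exceptional, then $n=3$, $\kappa<0$, and it lies in the hypersurface of Example~\ref{ex:sol}.
\end{proposition}

This could be extracted from \cite{Tsu,BFZ}, but we prove it directly. As in \cite{BFZ}, we use the Gauss parametrization \cite{DG} and differentiate the structure equations. Relation \eqref{eq:rel} below corresponds to the equation $R_0=0$ there. Working with null normals makes the Gr\"obner basis unnecessary.

\begin{proof}
Locally, $\xi$ is a submersion onto a surface $V$ in the quadric $\<\xi,\xi\>=1$, with tangent plane $\operatorname{im}S$ and normal space $\br x\oplus\ker S$. Here $x$ is the position vector of $M$. A fibre of $\xi$ is an open set of normal vectors $x$ with $\<x,x\>=\kappa^{-1}$, and the shape operator $B_x$ of $V$ is the inverse of $S|_{\operatorname{im}S}$. Two quadratic forms that agree on an open cone are equal, so
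\begin{equation}\label{eq:det}
\det B_w=-\tfrac12\<w,w\>\quad\text{for every normal vector } w \text{ of } V.
\end{equation}
Hence $w\mapsto B_w$ is injective, and $n-1\le3$. By \eqref{eq:det} and the Gauss equation, $V$ has curvature $K=1-\frac12(n-1)$. For a unit tangent field $E_i$ on $V$, we write $\nu_i=\<E_i,\cdot\>$.

\smallskip
\emph{Suppose $n=4$.} Then every symmetric operator is some $B_w$. Take an orthonormal frame $E_1,E_2$ with $\nabla E_1=\omega E_2$, and normal fields $\eta_1,\eta_2,w$ with $B_{\eta_i}=\nu_iE_i$ and $B_w=\nu_2E_1+\nu_1E_2$. By \eqref{eq:det}, their only nonzero inner products are $\<\eta_1,\eta_2\>=-1$ and $\<w,w\>=2$. So for some $1$-forms $\psi,\chi_1,\chi_2$,
\begin{gather*}
d\eta_1=\psi\eta_1+(\chi_1+\omega)w-\nu_1E_1,\qquad d\eta_2=-\psi\eta_2+(\chi_2-\omega)w-\nu_2E_2,\\
dw=2(\chi_2-\omega)\eta_1+2(\chi_1+\omega)\eta_2-\nu_2E_1-\nu_1E_2 .
\end{gather*}
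The tangential parts of $d^2\eta_1=d^2\eta_2=d^2w=0$ give $\chi_i\wedge\nu_j=0$ for all $i,j$, together with $\psi\wedge\nu_1=-\chi_1\wedge\nu_2$ and $\psi\wedge\nu_2=\chi_2\wedge\nu_1$. Thus $\chi_1=\chi_2=\psi=0$. Now $\<d^2\eta_1,w\>=0$ reads $2d\omega+\nu_1\wedge\nu_2=0$. This means $K=\frac12$, whereas $K=-\frac12$.

\smallskip
\emph{So $n=3$, and $V$ is flat.} Let $\eta_1,\eta_2$ span the two null normal lines. They are real if $\kappa<0$ and complex conjugate if $\kappa>0$, and we allow complex coefficients throughout. Each $B_{\eta_i}$ has rank one. If $\kappa<0$, its trace is therefore nonzero. If $\kappa>0$, its trace is nonzero on an open set, to which we pass, since otherwise $\Tr S=0$, contrary to Lemma~\ref{l:iso}. So we can normalise $B_{\eta_i}=\nu_iE_i$ with $\<E_i,E_i\>=1$.

Let $F_i$ be $E_i$ rotated by $\pi/2$, and write $E_2=cE_1+sF_1$, so that $c^2+s^2=1$. By \eqref{eq:det}, $s^2=-\<\eta_1,\eta_2\>\ne0$. Therefore
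\[
d\eta_i=\psi_i\eta_i-\nu_iE_i,\qquad \psi_1+\psi_2=d(s^2)/s^2 .
\]
The tangential part of $d^2\eta_i=0$ shows that, for some functions $\alpha,\beta$,
\[
\nabla E_1=\alpha\nu_1F_1,\quad\nabla E_2=\beta\nu_2F_2,\quad\psi_1(F_1)=-\alpha,\quad\psi_2(F_2)=-\beta .
\]
Put $P=\beta+c\alpha$ and $Q=\alpha+c\beta$. From these formulas and the flatness condition $d(\alpha\nu_1)=d(\beta\nu_2)=0$ we get
\begin{equation}\label{eq:F}
\begin{gathered}
F_1\alpha=\alpha^2,\qquad F_2\beta=\beta^2,\qquad F_1c=-s^2\beta,\qquad F_2c=-s^2\alpha,\\
[F_1,F_2]=-s(\alpha E_1+\beta E_2)=-PF_1+QF_2 .
\end{gathered}
\end{equation}
In particular $\psi_1(F_2)=\beta+2c\alpha$, and so
\[
d\psi_1(F_1,F_2)=F_1\beta+F_2\alpha-c(\alpha^2+\beta^2)-4\alpha\beta .
\]
On the other hand, $\<d^2\eta_1,\eta_2\>=0$ gives $s^2d\psi_1=c\,\nu_1\wedge\nu_2$, that is, $d\psi_1(F_1,F_2)=c$. Hence there is a function $Z$ with
\begin{equation}\label{eq:Z}
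F_2\alpha=c\alpha^2+2\alpha\beta+\tfrac12(c+Z),\qquad F_1\beta=c\beta^2+2\alpha\beta+\tfrac12(c-Z).
\end{equation}
Equations \eqref{eq:F} and \eqref{eq:Z} are symmetric under $F_1\leftrightarrow F_2$, $\alpha\leftrightarrow\beta$, $Z\to-Z$.

Applying the bracket relation to $\alpha$ gives $F_1F_2\alpha=(2\alpha+Q)F_2\alpha-P\alpha^2$. Substituting \eqref{eq:Z}, and then using the symmetry, we find
\begin{equation}\label{eq:dZ}
F_1Z=(5\alpha+c\beta)Z+P,\qquad F_2Z=(5\beta+c\alpha)Z-Q .
\end{equation}
Applying the bracket relation to $Z$ gives
\begin{multline*}
\big[F_1(5\beta+c\alpha)-F_2(5\alpha+c\beta)+4c(\alpha^2-\beta^2)\big]Z\\
+\big[(5\beta+c\alpha)P+(5\alpha+c\beta)Q+P^2+Q^2-F_1Q-F_2P\big]=0 .
\end{multline*}
The first bracket equals $-5Z$, and $F_1Q+F_2P=c^2(2\alpha^2+2\beta^2+1)+4c\alpha\beta$. Thus
\begin{equation}\label{eq:rel}
5Z^2+c^2=6N,\qquad\text{where } N=\alpha^2+\beta^2+2c\alpha\beta .
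\end{equation}
By \eqref{eq:F} and \eqref{eq:Z}, $F_1N=2QN+P(c-Z)$. Differentiating \eqref{eq:rel} along $F_1$ and eliminating $N$, we get the first of the two symmetric equations
\begin{equation}\label{eq:lin}
5\alpha Z^2=P(c-2Z),\qquad 5\beta Z^2=Q(c+2Z).
\end{equation}

Suppose that $(\alpha,\beta)\ne0$ on an open set. Then $dc\ne0$ there. The system \eqref{eq:lin} is linear in $\alpha,\beta$, so its determinant vanishes:
\[
25Z^4-14c^2Z^2+c^4+4Z^2-c^2=0 .
\]
Locally, then, $Z$ is a branch of an algebraic function of $c$. Substituting $F_iZ=Z'(c)F_ic$ turns \eqref{eq:dZ} into another linear system for $\alpha,\beta$. Its determinant also vanishes, which gives
\[
\big(cZ+(1-c^2)Z'\big)^2=25Z^2+1-c^2 .
\]
This identity persists under analytic continuation. As $c\to\infty$, the quartic equation gives $Z=\gamma c+O(c^{-1})$, where $\gamma$ is one of the four simple roots of $25\gamma^4-14\gamma^2+1$. The left-hand side of the identity is then bounded, so $25\gamma^2=1$. But $\pm\frac15$ are not roots, a contradiction.

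Hence $\alpha=\beta=0$. Then $c=0$ by \eqref{eq:Z}, and $\psi_1=\psi_2=0$. For $\kappa>0$ this is impossible, because $E_2=\pm\overline{E_1}$. For $\kappa<0$ we obtain
\begin{gather*}
d\xi=\nu_1E_1+\nu_2E_2,\qquad d\eta_i=-\nu_iE_i,\\
dE_1=-\nu_1(\xi+\eta_2),\qquad dE_2=-\nu_2(\xi+\eta_1).
\end{gather*}
So the timelike unit vector $e_0=\xi+\eta_1+\eta_2$ and the planes $\operatorname{span}(E_1,\xi+\eta_2)$ and $\operatorname{span}(E_2,\xi+\eta_1)$ are constant, and they split $\br^5$ orthogonally. Moreover,
\[
x=\pm(2|\kappa|)^{-1/2}(e^r\eta_1+e^{-r}\eta_2),\qquad \eta_1=e_0-(\xi+\eta_2),\quad \eta_2=e_0-(\xi+\eta_1)
\]
for some function $r$. This is Example~\ref{ex:sol}. The splitting is locally constant on the connected hypersurface, so one splitting serves everywhere.
\end{proof}

\section{No other hypersurface has 3 or 4 principal curvatures}\label{s:main}

\begin{proposition}\label{p:main}
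On a domain with constant multiplicities and $q\ge3$, every point is exceptional.
\end{proposition}

If $n=3$, then \eqref{eq:we} says that $K_{12}^2=K_{13}^2=K_{23}^2$. Two of the $K_{ab}$ coincide, say $K_{13}=K_{23}$. Then $\mu_3=0$ and $K_{12}=-\kappa$, as required.

So let $n\ge4$, and suppose that such a domain $\mU$ has no exceptional points. We shall reach a contradiction, shrinking $\mU$ whenever convenient. Let $\mu_1,\dots,\mu_k$ be the simple principal curvatures, with unit eigenvector fields $e_1,\dots,e_k$. If $k=4$, go directly to Case~3 below. Otherwise fix a multiple principal curvature and call it $t$.

\begin{lemma}\label{l:pole}
There is a smooth map from $\mU$ to a compact Riemann surface $\Sigma$ under which $\mu_1,\dots,\mu_4$ are pullbacks of meromorphic functions. Moreover, $t$ has a pole $z_0\in\Sigma$ at which the limits $c_a=\lim\mu_a/t$ are, in some order, $\pm1$ and $\pm i\rho$ with $\rho>0$.
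\end{lemma}

\begin{proof}
Equations \eqref{eq:curve} define an algebraic subset of $\mathbb C^4$. Its points at infinity satisfy the top degree parts of \eqref{eq:curve}. So, after a permutation of the indices, they have the form
\[
(u:-u:v:-v),\qquad (p_1+p_2-1)u^2+(p_3+p_4-1)v^2=0 .
\]
The two coefficients are nonnegative and have sum $n-2>0$. Hence there are finitely many points at infinity, and the set has dimension at most one. By Lemma~\ref{l:iso}, we may assume that $(\mu_1,\dots,\mu_4)$ maps $\mU$ into the smooth part of one irreducible curve. Let $\Sigma$ be the normalisation of its projective closure.

A point of $\Sigma$ at infinity for which both coefficients are positive can serve as $z_0$. Suppose there is no such point. Then $q=3$, and at each point at infinity we can label so that $p_1=1$, $\mu_1\to\infty$ and $\mu_2,\mu_3=o(\mu_1)$. The last equation in \eqref{eq:curve} gives $\mu_1(\mu_2+\mu_3)\to-2\kappa$. Then \eqref{eq:sigma} gives $(p_2+p_3-1)\mu_2^2\to0$, so $\mu_2,\mu_3\to0$.

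Thus $t$ vanishes at every point at infinity. It has no poles, and hence is identically zero, say $t=\mu_2=0$. Now \eqref{eq:sigma} and \eqref{eq:curve} become
\[
\mu_1\mu_3+2\kappa=(p_3-1)\mu_3^2,\qquad \mu_1\mu_3(\mu_1+\mu_3)=-2\kappa(\mu_1+p_3\mu_3).
\]
Together they give $p_3(p_3-1)\mu_3^3=0$. So $p_3=1$ and $\mu_1\mu_3=-2\kappa$, and the points of $\mU$ are exceptional after all.
\end{proof}

Call a function on $\mU$ \emph{meromorphic} if it is pulled back from a meromorphic function on $\Sigma$. As $t$ is nonconstant on every open set, an identity between such functions on $\mU$ holds on all of $\Sigma$. We shrink $\mU$ to avoid the zeros and poles of the finitely many nonzero ones that occur.

A dot denotes $d/dt$, and all limits are taken at $z_0$. For a meromorphic $f\ne0$,
\[
t\dot f/f\to\deg f:=\operatorname{ord}_{z_0}f/\operatorname{ord}_{z_0}t .
\]
In particular $t\dot f=O(f)$, and $t\dot f\to0$ whenever $f$ is bounded near $z_0$. So $\dot\mu_a\to c_a$ and $t\ddot\mu_a\to0$.

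Since $\dot\mu_a\neq0$, the function $t$, and with it every $\mu_b$, is constant along each multiple $L_a$. Thus $\nabla t=\sum_{c\le k}t_ce_c$. We may assume that $\nabla t\ne0$, so $k\ge1$. Let $X\in L_a$ and $Y\in L_b$ be unit vectors, with $a,b>k$ distinct. By \eqref{eq:cod} and the equation $[X,Y]t=0$,
\begin{equation}\label{eq:mult}
\nabla^2\mu_j(X,X)=-\dot\mu_j\dot\mu_a\sum_{c\le k}\frac{t_c^2}{\mu_a-\mu_c},\qquad
\sum_{c\le k}\frac{t_c\,T(X,Y,e_c)}{(\mu_a-\mu_c)(\mu_b-\mu_c)}=0 .
\end{equation}
The first formula holds for every $j$, and does not require a second multiple distribution.

The proof of the next lemma streamlines arguments from \cite[Section~5]{KNP}.

\begin{lemma}\label{l:T}
If $k\in\{2,3\}$ and $L_a$ is multiple, then $T(X,Y,Z)=0$ for all $X\in L_a$ and $Y,Z\perp L_a$.
\end{lemma}

\begin{proof}
For $Y,Z$ in the same $L_b$, this follows from \eqref{eq:cod} and $X\mu_b=0$.

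Next let $k=2$, $q=4$, and take unit vectors $X\in L_3$, $Y\in L_4$. On $L_1\oplus L_2$ consider the nondegenerate quadratic form $H(v)=\sum_{c=1}^2v_c^2/((\mu_3-\mu_c)(\mu_4-\mu_c))$, and put $v=T(X,Y)_1+T(X,Y)_2$. By \eqref{eq:mult} and \eqref{eq:G}, $v$ lies on the line $H$-orthogonal to $\nabla t$, and
\[
K_{34}=-\dot\mu_3\dot\mu_4H(\nabla t)+2H(v).
\]
As $\dim L_4>1$, we have $v=0$ for some $X,Y$. Hence $K_{34}=-\dot\mu_3\dot\mu_4H(\nabla t)$, and $H(v)=0$ for all $X,Y$. By \eqref{eq:curve}, $3(\mu_3^2+\mu_4^2)\le4\kappa$, so $K_{34}>0$. Thus $\nabla t$ is not $H$-null, and neither is the line orthogonal to it. So $v=0$ always.

It remains to show that the forms $\omega_{bc}(X)=\<\nabla_Xe_b,e_c\>$, $b,c\le k$, vanish on $L_a$. By \eqref{eq:mult} and \eqref{eq:G} with $Y=e_b$, the quadratic form
\[
H_b=\sum_{c\le k,\ c\ne b}\frac{\mu_b-\mu_c}{\mu_a-\mu_c}\,\omega_{bc}^2
\]
is constant on the unit sphere of $L_a$. So it vanishes as soon as it has a nonzero null vector. This settles $k=2$.

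For $k=3$, put $\epsilon_1=(\mu_4-\mu_1)(\mu_2-\mu_3)$, and define $\epsilon_2,\epsilon_3$ cyclically. Up to nonzero factors,
\[
H_1=\epsilon_3\omega_{12}^2-\epsilon_2\omega_{13}^2,\qquad H_2=\epsilon_1\omega_{23}^2-\epsilon_3\omega_{12}^2 .
\]
Since $\epsilon_1+\epsilon_2+\epsilon_3=0$, we may assume that $\epsilon_2\epsilon_3>0>\epsilon_1\epsilon_3$. Then $H_1$ has a null vector, so $H_1=0$. Where $\omega_{12}\ne0$, this gives $\omega_{13}=\gamma\omega_{12}$, with $\gamma=\pm\sqrt{\epsilon_3/\epsilon_2}$ locally constant on the leaves of $L_4$. These leaves are umbilical, and $\<R(X,X')e_b,e_c\>=0$ for $X,X'\in L_4$. So on a leaf the structure equations read
\[
d\omega_{12}=\omega_{13}\wedge\omega_{32},\qquad d\omega_{13}=\omega_{12}\wedge\omega_{23},
\]
whence $(1+\gamma^2)\,\omega_{12}\wedge\omega_{23}=0$. Thus $\omega_{12}$ and $\omega_{23}$ have a common null vector at every point, and $H_2=0$. As $\epsilon_1\epsilon_3<0$, we get $\omega_{12}=\omega_{23}=0$, and then $\omega_{13}=0$.
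\end{proof}

\subsection{Case 1. One simple principal curvature}
Put $y=t_1^2$ and $\tau=\nabla^2t(e_1,e_1)$, so that $e_1y=2t_1\tau$. Apply \eqref{eq:G} to $X\in L_a$, $a=2,3$, and $Y=e_1$. By \eqref{eq:mult} the last sum vanishes, and we obtain
\[
(\mu_a-\mu_1)K_{a1}=\dot\mu_a\tau+\Big(\ddot\mu_a+\dot\mu_a\frac{\dot\mu_1-2\dot\mu_a}{\mu_a-\mu_1}\Big)y .
\]
Divide by $\dot\mu_a$ and put $b_a=c_a-c_1$. We get two linear equations for $\tau$ and $y$, with meromorphic coefficients of the form
\[
\tau-\Big(2+\frac{c_1}{b_a}+o(1)\Big)\frac yt=\big(c_1b_a+o(1)\big)t^3,\qquad a=2,3 .
\]
As $c_1\ne0$ and $b_2\ne b_3$, subtraction shows that $y$ is meromorphic and $y\sim b_2b_3t^4$. Therefore $\tau=\frac12\dot y\sim2b_2b_3t^3$. Substituting this back gives $b_2+b_3=0$, that is, $c_2+c_3=2c_1$. But no three of the points $\pm1,\pm i\rho$ are collinear.

\subsection{Case 2. Two simple principal curvatures}
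Take $t=\mu_3$, so that $c_3=1$, and let $\{a,b\}=\{1,2\}$. The leaves of $L_3$ have mean curvature vector $\phi=\phi_1e_1+\phi_2e_2$, where $t_a=d_a\phi_a$ and $d_a=t-\mu_a$. We may assume that $\phi_1\ne0$.

By Lemma~\ref{l:T} and \eqref{eq:cod}, the distributions $L_3^\perp$ and $L_1\oplus L_2$ are totally geodesic, and
\[
\nabla_{e_a}e_a=g_a\phi_be_b,\qquad\text{where } g_a=\frac{\dot\mu_ad_b}{\mu_a-\mu_b}.
\]
For a unit $X\in L_3$, the $L_3^\perp$-component of $R(e_a,X)X=K_{a3}e_a$ is therefore $\nabla_{e_a}\phi-\phi_a\phi$. With $y_a=\phi_a^2$, this gives
\begin{equation}\label{eq:phi}
e_a\phi_a=y_a+g_ay_b+K_{a3},\qquad e_a\phi_b=(1-g_a)\phi_a\phi_b .
\end{equation}
The leaves of $L_1\oplus L_2$ have Gauss curvature
\[
K_{12}=e_1(g_2\phi_1)+e_2(g_1\phi_2)-g_2^2y_1-g_1^2y_2 .
\]
By \eqref{eq:phi}, this says that $A_1y_1+A_2y_2=A_0$, where
\[
A_a=d_a\dot g_b+g_b(1+g_a-g_b),\qquad A_0=K_{12}-g_1K_{23}-g_2K_{13}.
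\]
The limits $\gamma_a=\lim g_a=c_a(1-c_b)/(c_a-c_b)$ are nonzero, and satisfy $\gamma_1+\gamma_2=1$ and $c_2\gamma_1+c_1\gamma_2=c_1c_2$. Hence $A_1$ and $A_2$ both tend to $2\gamma_1\gamma_2\ne0$, while $A_0=o(t^2)$. So
\begin{equation}\label{eq:y}
y_1+y_2=fy_2+h,\qquad\text{with meromorphic } f=o(1),\ h=o(t^2).
\end{equation}
Differentiate \eqref{eq:y} along $e_1$ using \eqref{eq:phi}, and divide by $\phi_1$:
\[
2K_{13}+2h-d_1\dot h=(d_1\dot f-2fg_1)\,y_2 .
\]
The left-hand side is asymptotic to $2c_1t^2$, so it is not zero, and the coefficient of $y_2$ tends to $0$. Therefore $y_2$ is a nonzero meromorphic function of degree $r>2$. By \eqref{eq:y}, $y_1$ is meromorphic of the same degree.

The second equation in \eqref{eq:phi} now reads $d_a\dot y_b/y_b=2(1-g_a)$. In the limit, $(1-c_a)r=2\gamma_b$, so that
\[
r=\frac{2c_2}{c_2-c_1}=\frac{2c_1}{c_1-c_2}.
\]
The two fractions add up to $2$. Hence $r=1$, a contradiction.

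\subsection{Case 3. At least three simple principal curvatures}
Here $q=4$, $p_1=p_2=p_3=1$ and $p:=p_4\ge1$. Also $\kappa>0$ by \eqref{eq:curve}. Let $e_4$ be any unit vector in $L_4$, and put $w_a=2p_a-1$ and $m_a=w_a\mu_a$. Multiply \eqref{eq:G}, taken with $X=e_a$ and $Y=e_b$, by $(m_a-m_b)(\mu_a-\mu_b)$, and sum over $a<b$.

By \eqref{eq:curve}, the left-hand sides add up to
\[
\sum_{a,b}m_a(\mu_a-\mu_b)(\kappa+\mu_a\mu_b)=4\kappa\Big(4\kappa-\sum_b\mu_b^2\Big)=8\kappa(p-1)\mu_4^2 .
\]
Since $\sum\mu_a$ and $\sum w_a\mu_a^2$ are constant, the Hessians add up to
\[
\sum_{a,b}(m_a-m_b)\nabla^2\mu_a(e_b,e_b)=-\sum_{a,b}w_a(e_b\mu_a)^2 .
\]
By Lemma~\ref{l:T}, the last sum in \eqref{eq:G} involves only triples of simple principal curvatures. For these $m_a=\mu_a$, and the cyclic sum of $(\mu_a-\mu_b)^2/((\mu_a-\mu_c)(\mu_b-\mu_c))$ equals $-3$. Altogether,
\begin{equation}\label{eq:simons}
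\begin{split}
0={}&8\kappa(p-1)\mu_4^2+6\sum_{a<b<c}T(e_a,e_b,e_c)^2+\sum_aw_a(e_a\mu_a)^2\\
&+\sum_{a\ne b}\Big(w_a+2\,\frac{m_a-m_b}{\mu_a-\mu_b}\Big)(e_b\mu_a)^2 .
\end{split}
\end{equation}

We claim that every coefficient in the last sum is positive, apart from those multiplying terms that already vanish. If $\mu_a$ and $\mu_b$ are simple, the coefficient is $3$. If $p>1$, the terms with $b=4$ vanish. This leaves $p>1$, $a=4$ and, say, $b=1$. If $\mu_4=0$, the coefficient is $w_4+2$. Otherwise put $r_j=\mu_j/\mu_4$. The coefficient is then
\[
\frac{(w_4+2)r_1-3w_4}{r_1-1},
\]
which is positive unless $1\le r_1\le3$. By \eqref{eq:curve}, $r_1+r_2+r_3=-1$ and
\[
(1+r_1)(1+r_2)(1+r_3)=\frac{2\kappa(p-1)}{\mu_4^2}\ge\frac{2\kappa}{\mu_4^2}>\frac{3+r_1^2}2\ge1+r_1 .
\]
If $1\le r_1\le3$, this contradicts $(1+r_2)(1+r_3)\le\frac14(1-r_1)^2\le1$. The claim follows.

Thus \eqref{eq:simons} forces all the $\mu_a$ to be constant, contrary to Lemma~\ref{l:iso}. Proposition~\ref{p:main} is proved.\qed

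\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

The set where $q=4$ is open. Exceptional points have $q\le3$, so this set is empty by Proposition~\ref{p:main}. Hence the set $\mU_3$ where $q=3$ is open, and the multiplicities are locally constant on it.

Suppose that $\mU_3\neq\varnothing$. By Propositions~\ref{p:main} and~\ref{p:sol}, $n=3$, $\kappa<0$, and each component of $\mU_3$ lies in a copy of Example~\ref{ex:sol}. Every point $y$ of the closure $\overline{\mU_3}$ is exceptional. Near $y$, the principal curvature closest to $0$ is therefore simple. Let $X$ be its unit eigenvector field, and let $\Delta$ be the determinant of $T(X,\cdot,\cdot)$ on $X^\perp$.

On $\mU_3$, the formulas of Example~\ref{ex:sol} and \eqref{eq:cod} give $\Delta\le(X\mu_1)(X\mu_2)=-2\kappa^2$, where $\mu_1,\mu_2$ are the nonzero principal curvatures. So $\Delta<0$ near $y$. But on an open set near $y$ with $q=2$, the plane $X^\perp$ would be an eigenspace, and \eqref{eq:cod} would give $\Delta\ge0$. Thus $\mU_3$ is dense near $y$. So $\overline{\mU_3}$ is open and equals $M$, and Proposition~\ref{p:sol} applied to $M$ gives (C).

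Now suppose that $q\le2$ everywhere. The set where $q=2$ is then open, with locally constant multiplicities. If $p_1,p_2>1$ on one of its components, the principal curvatures are constant there by Proposition~\ref{p:two}(a). That component is then closed, so it equals $M$, and we obtain (A).

Otherwise, every point has principal curvatures $\mu_1,\mu_2,\dots,\mu_2$, possibly with $\mu_1=\mu_2$. Where $\mu_2(\mu_2-\mu_1)=0$, the sectional curvature is the same on all planes. As $M$ is not Einstein, the open set where $\mu_2(\mu_2-\mu_1)\neq0$ is nonempty. Let $\mU$ be one of its components. By Proposition~\ref{p:two}(b), $\mU$ lies in a hypersurface from Example~\ref{ex:rot}, and $\mu_2(\mu_2-\mu_1)=2Dx_1^{-4}$ on $\mU$, with $D\ne0$. Here $x_1^2$ is the restriction of a rotation invariant quadratic form on $\br^{n+2}$, so it is locally bounded on $M$. Hence $\mu_2(\mu_2-\mu_1)$ cannot vanish at a boundary point of $\mU$. So $\mU$ is closed, $\mU=M$, and we obtain (B).\qed

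\end{document}
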